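\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\bfF}{\mathbf F}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfl}{\mathbf l}
\newcommand{\bfL}{\mathbf L}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sel}{\operatorname{Sel}}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

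\title[Supersingular elliptic curves over ramified fields]{Ranks of Supersingular Elliptic Curves over Ramified Fields, and the Plus/Minus Decomposition Modulo a Power of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $F$ in which $p$ is totally ramified, with good supersingular reduction above $p$. Let $F_\infty/F$ be a $\Zp$-extension which is locally a Lubin--Tate tower over $\Qp$. B.~D.~Kim proved that $E(F_\infty)$ has finite rank if a parameter of the formal group of $E$ is divisible by $p^T$, and two characteristic power series are not divisible by a certain smaller power of $p$. We give a short proof, which works modulo $p^T$ from the start. It uses neither Fontaine's functor of points nor Kim's hypothesis that the local points generate, and it requires only that the two series be non-zero modulo $p^T$.
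\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The model for the result discussed here is due to Mazur (\cite{Mazur}). To a $\Zp$-extension $F_\infty/F$, and an abelian variety with good ordinary reduction above $p$, he attached a power series whose non-vanishing bounds the Mordell--Weil rank in the tower.

At a supersingular prime the formal group has no universal norms, and his argument breaks down. Perrin-Riou (\cite{PR}) replaced universal norms by local points satisfying a three-term trace relation. Pollack (\cite{Pollack}) and Kobayashi (\cite{Kobayashi}) for $a_p=0$, and Sprung (\cite{Sprung}) in general, extracted a pair of integral power series from such relations. In all of this work the formal group is defined over $\Qp$.

Kim (\cite{Kim}) took up the case of an elliptic curve $E$ over a field $F$ of degree $e$ in which $p$ is totally ramified. The formal group then depends on a continuous parameter $b$, which we recall in Section~\ref{setting} along with the setting. Assuming that certain local points generate an auxiliary group, he defined $\bfL^\sharp_{alg},\bfL^\flat_{alg}\in\Zp[[X]]$, and proved the following.

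\begin{theorem}[\cite{Kim}, Theorems 1.2 and 5.17]\label{kim}
Under Kim's standing assumptions, suppose that $p^T$ divides $a_p$ and $b$, and that $p^S$ divides neither $\bfL^\sharp_{alg}$ nor $\bfL^\flat_{alg}$, where $S+ep/(p-1)^2<T$. Then $E(F_\infty)$ has finite rank, and $\Sha(E/F_n)[p^\infty]^\chi$ is finite for all large $n$ and all primitive characters $\chi$ of $\Gal(F_n/F)$.
\end{theorem}

His proof builds the points with a modification of Fontaine's functor for ramified fields. It uses the generation hypothesis to get an exact trace relation with matrix coefficients, and then studies an infinite product of inverses of $2e\times 2e$ matrices.

Two observations make this machinery unnecessary. First, the hypotheses force $T\ge2$, so $a_p=0$ by Hasse's bound. Second, the points satisfy Kobayashi's relation $\Tr c_{n+1}=-c_{n-1}$ up to one explicit term divisible by $p^T$. Kim expresses that term in generators, and we discard it. The ordinary plus/minus decomposition then yields two $e\times e$ matrices $L^\pm$ over $\Zp[[X]]$, well defined modulo $p^T$.

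\begin{theorem}[Theorem~\ref{main}]\label{intro}
Under Assumptions~\ref{local} and \ref{global}, suppose that $p^T$ divides neither $\det L^+$ nor $\det L^-$. Then the conclusions of Theorem~\ref{kim} hold.
\end{theorem}

The generation hypothesis is not among these assumptions. When it holds, Kim's series are congruent to $\det L^-$ and $\det L^+$ modulo $p^T$ (Section~\ref{compare}). Thus we recover Theorem~\ref{kim}, and may even take $S=T$ once $a_p=0$. The term $ep/(p-1)^2$ disappears because we divide by a cyclotomic factor before taking a determinant, rather than after.

The formula for the points, their trace computation, and the closing appeal to valuations come from \cite{Kim}, which follows \cite{PR}. We prove all that we use of them. The series $l$ and the use of Honda's theorem come from \cite{Kobayashi} (see \cite{IP} for Lubin--Tate towers), and the decomposition is that of \cite{Pollack} and \cite{Kobayashi}. Reducing a three-term relation modulo $p$ is a familiar device over $\Q$ (\cite{Kurihara}, \cite{PW}), and Lei and Ponsinet (\cite{LP}) bound ranks by related estimates when $p$ is unramified in $F$. Forr\'as and Lei (\cite{FL}) use Honda theory over tamely ramified fields for certain CM curves. We know of no other proof of Theorem~\ref{kim}. Kim's paper also contains a separate, weak bound for the growth of ranks, extended in \cite{IK}, which we do not discuss.

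\section{The Setting, and the Logarithm}\label{setting}

\begin{notation}
Let $p$ be a prime, and $v$ the valuation with $v(p)=1$.
\begin{enumerate}[(a)]
\item Let $\varphi(Z)=Z^p+u_{p-1}Z^{p-1}+\dots+u_1Z\in\Zp[Z]$ with $p\mid u_j$ and $v(u_1)=1$, and let $\varphi^{(j)}$ be its $j$-th iterate. Choose $\pi_m$ with $\pi_0=0$, $\pi_1\ne0$, and $\varphi(\pi_m)=\pi_{m-1}$. Fix $N\ge1$, and put
\[ K_n=\Qp(\pi_{N+n}),\qquad \OO_n=\OO_{K_n},\qquad K=K_0,\qquad e=[K:\Qp]. \]
By Lubin--Tate theory, $K_n$ contains all roots of $\varphi^{(N+n)}$, and $[K_{n+1}:K_n]=p$.
\item Let $F_\infty/F$ be a $\Zp$-extension with layers $F_n$. We suppose that $F_\infty$ has only one prime above $p$, and that the completion of $F_n$ there is $K_n$.
\item Let $\gamma$ be a topological generator of $\Gamma=\Gal(F_\infty/F)$, and identify $\Lambda=\Zp[[\Gamma]]$ with $\Zp[[X]]$ by $\gamma=1+X$. Put $\omega_n=\gamma^{p^n}-1$, $\Lambda_n=\Lambda/\omega_n$, and $\Phi_n=\omega_n/\omega_{n-1}$ for $n\geq1$.
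\item Let $E/F$ be an elliptic curve with good supersingular reduction $\tilde E/\mathbb F_p$ above $p$, and put $a_p=p+1-\#\tilde E(\mathbb F_p)$. Let $\hat E$ be its formal group over $\OO_0$, and $\hat E(K_n)$ the group of points in the maximal ideal of $\OO_n$.
\end{enumerate}
\end{notation}

The Dieudonn\'e module $M$ of the reduction of $\hat E$ has a $\Zp$-basis $\bfm,\bfF\bfm$, and $\bfF^2-a_p\bfF+p=0$ on it. A logarithm $\bfl$ of $\hat E$ defines an element $\alpha_1\bfm+\alpha_2\bfF\bfm$ of $K\otimes M$. Kim's parameter is $b=\alpha_2/\alpha_1$, which he also writes as $\beta_2/\beta_1$.

\begin{assumption}\label{local}
We have $a_p=0$, $\alpha_1\neq0$, and $b\in p^T\OO_0$ for an integer $T\ge1$.
\end{assumption}

Let us restate this in terms of power series (\cite{Fontaine}, Chapter~III, \S\S4, 6, and Chapter~IV, \S4). Elements of $M$ are classes modulo $p\Zp[[Z]]$ of certain series $f\in Z\Qp[[Z]]$ with $f'\in\Zp[[Z]]$. The operator $\bfF$ acts by $f(Z)\mapsto f(Z^p)$, and $f'(0)$ is a unit for a generator. The element of $K\otimes M$ defined by $\bfl$ is the one which differs from $\bfl$ by a series with bounded coefficients. So if $\ell$ represents $\bfm$, and $\lambda=\bfl/\alpha_1$, then
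\begin{gather}
\ell'\in\Zp[[Z]]^\times,\qquad \ell(Z^{p^2})+p\,\ell(Z)\in p\Zp[[Z]],\label{type}\\
\lambda(Z)-\ell(Z)-b\,\ell(Z^p)\ \text{ has bounded coefficients.}\label{period}
\end{gather}
These two formulas may be taken as the definition of $b$. We need nothing else from Dieudonn\'e theory.

For $0\le n\le\infty$, the relaxed Selmer group $S_n$ consists of the classes in $H^1(F_n,E[p^\infty])$ which vanish on every inertia group away from $p$. It contains the usual $p^\infty$-Selmer group $\Sel_n$ of $E/F_n$. Let $\XX_n=S_n^\vee$ be its Pontryagin dual. As is well known, $\XX_\infty$ is finitely generated over $\Lambda$.

\begin{assumption}\label{global}
The group $E(F_\infty)[p^\infty]$ is finite, and $\XX_\infty$ has $\Lambda$-rank $e$.
\end{assumption}

Both conditions are among Kim's standing assumptions (\cite{Kim}, Section~5).

\section{Honda's Theorem, and Local Points over Ramified Fields}

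Put
\[ l(Z)=\sum_{k\ge0}(-p)^{-k}\varphi^{(2k)}(Z). \]
Since $p\mid\varphi'$, the derivative of the $k$-th term lies in $p^k\Zp[Z]$. Hence the sum converges, $l'\in\Zp[[Z]]$, and
\begin{equation}\label{funct}
p\,l(Z)+l(\varphi^{(2)}(Z))=pZ.
\end{equation}

\begin{definition}
Let $z_{0,1},\dots,z_{0,e}$ be the conjugates of $\pi_N$, and choose $z_{n,i}\in\OO_n$ with $\varphi(z_{n,i})=z_{n-1,i}$. With $\epsilon=u_{p-1}/(p+1)$, put
\[ c_{n,i}=\epsilon+l(z_{n,i})+b\,l(\varphi(z_{n,i}))\in K_n. \]
\end{definition}

\begin{proposition}\label{trace}
For $n\ge1$, we have $\Tr_{K_{n+1}/K_n}c_{n+1,i}=-c_{n-1,i}+pb\,z_{n,i}$.
\end{proposition}

\begin{proof}
We drop the index $i$. By \eqref{funct},
\[ c_{n+1}=z_{n+1}+\bigl(\epsilon-p^{-1}l(z_{n-1})+b\,l(z_n)\bigr), \]
and the bracket lies in $K_n$. The minimal polynomial of $z_{n+1}$ over $K_n$ is $\varphi(Z)-z_n$, so its trace is $-(p+1)\epsilon$. The trace of $c_{n+1}$ is therefore $-\epsilon-l(z_{n-1})+pb\,l(z_n)$. Finally, $p\,l(z_n)=pz_n-l(\varphi(z_{n-1}))$ by \eqref{funct}.
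\end{proof}

We next show that the $c_{n,i}$ are logarithms of points, up to a bounded denominator. We use the following case of Honda's theorem (\cite{Honda}, \S2; in this form, part (ii) of the functional equation lemma in \cite{Hazewinkel}, \S2.2).

\begin{quote}
\emph{If $f_1,f_2\in Z\Qp[[Z]]$ both satisfy $f(Z^{p^2})+pf(Z)\in p\Zp[[Z]]$, and $f_1'(0)\in\Zp^\times$, then $f_2=f_1\circ g$ for some $g\in Z\Zp[[Z]]$.}
\end{quote}

\begin{proposition}\label{bounded}
There is $r\geq0$ such that $\lambda(\hat E(K_n))$ contains $p^r\OO_n$ and $p^rc_{n,i}$ for all $n$ and $i$.
\end{proposition}

\begin{proof}
If $g_1,g_2\in Z\Zp[[Z]]$ are congruent modulo $p$, then $g_1^j\equiv g_2^j\pmod{pj}$. So $f\circ g_1\equiv f\circ g_2\pmod{p\Zp[[Z]]}$ whenever $f'\in\Zp[[Z]]$. We apply this twice.

First, $l(Z^{p^2})\equiv l(\varphi^{(2)}(Z))\equiv-p\,l(Z)$ by \eqref{funct}. By \eqref{type} and Honda's theorem, $l=\ell\circ g$ with $g\in Z\Zp[[Z]]$. Second, $g^p\equiv g\circ\varphi\pmod p$, so $\ell(g^p)\equiv l\circ\varphi$. Substituting $g$ in \eqref{period}, we get
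\[ \lambda\circ g=l+b\,(l\circ\varphi)+h, \]
where $h$ has bounded coefficients. Thus $c_{n,i}-\lambda(g(z_{n,i}))=\epsilon-h(z_{n,i})$ is bounded independently of $n$ and $i$. It remains to note that $\lambda(\hat E(K_n))$ contains $\lambda'(0)p^2\OO_n$ (\cite{Silverman}, Theorem~IV.6.4).
\end{proof}

\section{The Plus/Minus Decomposition Modulo $p^T$, and Finiteness of Ranks}

\subsection{Perrin-Riou's matrices}

Let $t$ be the order of $E(F_\infty)[p^\infty]$. The group $\Gamma^{p^n}$ has cohomological dimension $1$, and $F_\infty/F_n$ is unramified away from $p$. So by inflation-restriction, $S_n\to S_\infty^{\Gamma^{p^n}}$ is surjective, and its kernel $H^1(\Gamma^{p^n},E(F_\infty)[p^\infty])$ is killed by $t$. Dually, $\XX_\infty/\omega_n\to\XX_n$ is injective, with cokernel killed by $t$.

By Assumption~\ref{global}, we may choose a $\Lambda$-linear map $\theta:\XX_\infty\to\Lambda^e$ with torsion kernel. Tate's local pairing $E(K_n)\times H^1(K_n,E)\to\Q/\mathbb Z$ gives a $\Lambda$-linear map $\hat E(K_n)\to\XX_n$. Its image dies in the quotient $\Sel_n^\vee$, because Selmer classes are trivial in $H^1(K_n,E)$. Let $\rho_n$ be the composite
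\[ K_n\xrightarrow{\ \lambda^{-1}\ }\hat E(K_n)[\tfrac1p]\longrightarrow\XX_n[\tfrac1p]=(\XX_\infty/\omega_n)[\tfrac1p]\xrightarrow{\ \theta\ }\Lambda_n[\tfrac1p]^e. \]
It is $\Lambda$-linear, and $t\rho_n$ maps $\lambda(\hat E(K_n))$ into $\Lambda_n^e$. By Proposition~\ref{bounded}, after multiplying $\theta$ by a power of $p$ we have
\begin{equation}\label{normal}
\rho_n(c_{n,i})\in\Lambda_n^e\quad\text{and}\quad\rho_n(p\OO_n)\subset\Lambda_n^e\qquad\text{for all $n$ and $i$.}
\end{equation}

\begin{definition}
Fix any $\theta$ with torsion kernel which satisfies \eqref{normal}. Let $R_n\in M_e(\Lambda)$ be a lift of the matrix whose rows are $\rho_n(c_{n,1}),\dots,\rho_n(c_{n,e})$.
\end{definition}

\begin{lemma}\label{relation}
For $n\ge1$, we have $R_{n+1}\equiv-\Phi_nR_{n-1}\pmod{p^T,\omega_n}$.
\end{lemma}

\begin{proof}
Trace and restriction are adjoint under Tate's pairing, so $\rho_{n+1}(x)\equiv\rho_n(\Tr x)\pmod{\omega_n}$ for $x\in K_{n+1}$. Also, $\Phi_n$ acts on $K_n$ as the trace to $K_{n-1}$. Hence for $y\in K_{n-1}$ we have $\rho_n(y)=\Phi_n\rho_n(y/p)=\Phi_n\rho_{n-1}(y)$. Now apply $\rho_n$ to Proposition~\ref{trace}. The term $pb\,z_{n,i}$ lies in $p^T\cdot p\OO_n$, so its image lies in $p^T\Lambda_n^e$ by \eqref{normal}.
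\end{proof}

Let $\chi$ be a primitive character of $\Gal(F_n/F)$ with $n\geq1$. We write $f(\chi)$ for the value of $f\in\Lambda$ at $X=\chi(\gamma)-1$. It lies in the field $k_n=\Lambda[1/p]/\Phi_n$. For a cofinitely generated $\Lambda_n$-module $Y$, the $\chi$-part $Y^\chi$ is finite if and only if $Y^\vee\otimes_\Lambda k_n=0$.

\begin{lemma}\label{criterion}
If $n$ is large and $\det R_n(\chi)\ne0$, then $\Sel_n^\chi$ is finite.
\end{lemma}

\begin{proof}
For large $n$, the torsion module $\ker\theta$ vanishes on localizing at the prime $(\Phi_n)$. The localization of $\XX_\infty$ is then free of rank $e$ over a discrete valuation ring. So $\XX_n\otimes k_n=\XX_\infty\otimes k_n$ has dimension $e$. The images of the $e$ elements $c_{n,i}$ in this space are independent, since $\theta$ sends them to the rows of $R_n(\chi)$. They therefore span it. But they die in its quotient $\Sel_n^\vee\otimes k_n$.
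\end{proof}

\subsection{Bounding the ranks}

Put $\Omega_0=\Omega_1=1$ and $\Omega_{n+1}=-\Phi_n\Omega_{n-1}$. Up to sign, $\Omega_n$ is the product $\Phi_{n-1}\Phi_{n-3}\cdots$ over positive indices. Write $\omega_n=\Omega_n\eta_n$. Then $\eta_{n+1}=-\Phi_{n+1}\eta_{n-1}$, so $\eta_n\to0$ in the $(p,X)$-adic topology. In what follows, $\pm$ is the sign of $(-1)^n$.

\begin{proposition}\label{pm}
There are $L^+,L^-\in M_e(\Lambda)$ such that
\begin{equation}\label{decomp}
R_n\equiv\Omega_nL^\pm\pmod{p^T,\omega_n}\qquad\text{for all $n\geq0$.}
\end{equation}
The congruence for a given $n$ determines $L^\pm$ modulo $(p^T,\eta_n)$. In particular, $L^\pm$ is unique modulo $p^T$.
\end{proposition}

\begin{proof}
We construct $L_n\in M_e(\Lambda)$ with $R_n\equiv\Omega_nL_n\pmod{p^T}$, starting from $L_0=R_0$ and $L_1=R_1$. Since $\omega_n=-\Omega_{n+1}\eta_{n-1}$, Lemma~\ref{relation} gives a matrix $W$ with
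\[ R_{n+1}\equiv\Omega_{n+1}(L_{n-1}+\eta_{n-1}W)\pmod{p^T}, \]
and we let $L_{n+1}$ be the bracket. The $L_n$ of each parity converge to a limit $L^\pm$, and $L^\pm\equiv L_n\pmod{\eta_n}$. This gives \eqref{decomp}. The uniqueness holds because $\Omega_n$ is not a zero divisor in $\Lambda/p^T$.
\end{proof}

\begin{proposition}\label{estimate}
Fix a sign $\pm$, and suppose $p^T\nmid\det L^\pm$. Then $\det R_n(\chi)\ne0$ for all large $n$ of the corresponding parity, and all primitive characters $\chi$ of $\Gal(F_n/F)$.
\end{proposition}

\begin{proof}
For $1\le j<n$ we have $v(\Phi_j(\chi))=p^{j-n}$. So
\[ v(\Omega_n(\chi))<p^{-1}+p^{-3}+\dots=\frac p{p^2-1}\le\frac23. \]
Evaluate \eqref{decomp} at $\chi$, and divide by $\Omega_n(\chi)$. The entries of $R_n(\chi)/\Omega_n(\chi)$ differ from those of the integral matrix $L^\pm(\chi)$ by elements of valuation greater than $T-\frac23$. The same is then true of the two determinants.

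By Weierstrass preparation, $\det L^\pm$ is the product of a unit, a distinguished polynomial, and $p^\mu$ with $\mu\le T-1$. So $v(\det L^\pm(\chi))$ tends to $\mu$ as $n\to\infty$, and is eventually less than $T-\frac23$. For such $n$, the determinant of $R_n(\chi)/\Omega_n(\chi)$ is not $0$.
\end{proof}

\begin{theorem}\label{main}
Under Assumptions~\ref{local} and \ref{global}, suppose $p^T\nmid\det L^+$ and $p^T\nmid\det L^-$. Then $E(F_\infty)$ has finite rank, and $\Sha(E/F_n)[p^\infty]^\chi$ is finite for all large $n$ and all primitive characters $\chi$ of $\Gal(F_n/F)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{estimate} and Lemma~\ref{criterion}, $\Sel_n^\chi$ is finite for all large $n$. The exact sequence
\[ 0\to E(F_n)\otimes\Qp/\Zp\to\Sel_n\to\Sha(E/F_n)[p^\infty]\to0 \]
gives the claim about $\Sha$. It also shows that no primitive character occurs in $E(F_n)\otimes\overline{\Q}_p$. Hence $E(F_n)\otimes\Q=E(F_{n-1})\otimes\Q$ for all large $n$.
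\end{proof}

\subsection{Kim's $\sharp/\flat$-characteristics}\label{compare}

To deduce Theorem~\ref{kim}, we identify Kim's series modulo $p^T$. Assume the hypotheses of that theorem. Necessarily $S\ge1$, so $T\ge2$. Since $|a_p|\le2\sqrt p<p^2$, we get $a_p=0$. Thus Assumptions~\ref{local} and \ref{global} hold.

We first put his definitions (\cite{Kim}, Definitions 5.5--5.14) in our notation. Each element of his auxiliary group $G'(L',M)(\OO_n)$ has a logarithm in $K_n$, namely its value on his generator $\bfl'$, divided by $\beta_1$. Let $\LL_n$ be the group of these logarithms. His points $P'(\pi_{N+n,i})$ have logarithms $c_{n,i}$. The pairs with zero Dieudonn\'e component show that $p\OO_n\subset\LL_n$.

His map to $\hat E(K_n)$ sends an element with logarithm $x$ to a point with $\lambda=p^sx$, for a fixed $s$. He then maps this point to $\Lambda_n^e$, using Tate's pairing and a map $\theta_0:\XX_\infty\to\Lambda^e$ whose kernel is the torsion submodule. So for $\theta=p^s\theta_0$ we have $\rho_n(\LL_n)\subset\Lambda_n^e$. Hence \eqref{normal} holds, and we may take his matrices $\mathbf R_{N+n}$ as our $R_n$.

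His generation hypothesis (\cite{Kim}, Assumption~5.8) says that the $c_{n,j}$ and $c_{n-1,j}$ generate $\LL_n$ over $\Lambda$. Writing $pb\,z_{n,i}\in p^T\LL_n$ in these generators refines Lemma~\ref{relation} to
\[ R_{n+1}=U_nR_n-\Phi_nV_nR_{n-1}+\omega_nW_n,\qquad U_n\equiv0,\quad V_n\equiv I\pmod{p^T}, \]
with $U_n,V_n,W_n\in M_e(\Lambda)$. Here $U_n$ and $V_n$ are his $p\tilde A_{N+n}$ and $\tilde A'_{N+n}$. They are not unique. He takes them to satisfy these congruences (\cite{Kim}, proof of Proposition~5.16), and we allow any such choice. Put
\[ C_n=\begin{bmatrix}U_n&-\Phi_nV_n\\ I&0\end{bmatrix},\qquad
Y_n=\begin{bmatrix}Y_n^\sharp\\ Y_n^\flat\end{bmatrix}=(C_n\cdots C_1)^{-1}\begin{bmatrix}R_{n+1}\\ R_n\end{bmatrix}. \]
Following Sprung, Kim defines $\bfL^\sharp_{alg}=\det(\lim Y_n^\sharp)$ and $\bfL^\flat_{alg}=\det(\lim Y_n^\flat)$.

\begin{proposition}\label{agree}
The $Y_n$ have entries in $\Lambda$, and they converge. Moreover, $\lim Y_n^\sharp\equiv L^-$ and $\lim Y_n^\flat\equiv L^+$ modulo $p^T$.
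\end{proposition}

\begin{proof}
The matrix
\[ D_n=\Phi_nC_n^{-1}=\begin{bmatrix}0&\Phi_nI\\ -V_n^{-1}&V_n^{-1}U_n\end{bmatrix} \]
has entries in $\Lambda$, and $D_nD_{n+1}\equiv0\pmod{p,X}$. Since $\omega_n=X\Phi_1\cdots\Phi_n$, we have
\[ Y_n-Y_{n-1}=(C_n\cdots C_1)^{-1}\begin{bmatrix}\omega_nW_n\\0\end{bmatrix}=XD_1\cdots D_n\begin{bmatrix}W_n\\0\end{bmatrix}. \]
As $Y_0$ is integral, this proves the first sentence.

Modulo $p^T$, the matrix $C_n$ acts by $(x,y)\mapsto(-\Phi_ny,x)$. So the lower block $R_n$ of $C_n\cdots C_1Y_n$ is congruent to $\Omega_nY_n^\sharp$ for odd $n$, and to $\Omega_nY_n^\flat$ for even $n$. By Proposition~\ref{pm}, $Y_n^\sharp\equiv L^-$ for odd $n$, and $Y_n^\flat\equiv L^+$ for even $n$, modulo $(p^T,\eta_n)$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kim}]
Since $S<T$, neither $\bfL^\sharp_{alg}$ nor $\bfL^\flat_{alg}$ is divisible by $p^T$. By Proposition~\ref{agree}, the same holds for $\det L^-$ and $\det L^+$. So Theorem~\ref{main} applies.
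\end{proof}

\end{document}
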